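\documentclass[a4paper,conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A Pigeonhole Proof That Vector Network Coding Outperforms Scalar Linear Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Etzion and Wachter-Zeh on multicast networks with $h$ messages. The theorem says that a network can have a vector solution of dimension $t$ over $\F_q$ although the gap to its smallest scalar linear solution is $q^{(h-2)t^2/h+o(t)}$ for even $h\geq 4$, and $q^{(h-3)t^2/(h-1)+o(t)}$ for odd $h\geq 5$. Earlier proofs rest on maximum rank distance codes or on the Lov\'asz Local Lemma. Here the source simply sends a different matrix to each middle node, and the proof consists of two elementary counts. It does not depend on the parity of $h$, and it also gives the larger gap $q^{((h-2)t^2+t)/(h-1)+O(1)}$ for every $h\geq 3$.
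\end{abstract}

\begin{IEEEkeywords}
multicast networks, vector network coding, field size, combination network, pigeonhole principle.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Since the work of Ahlswede \emph{et al.}~\cite{ACLY} it has been known that a network can deliver more information if its nodes combine the packets they receive. For multicast, linear combinations over a large enough field suffice~\cite{LYC,KM}. In a \emph{scalar linear solution}, packets and coefficients are field elements. In a \emph{vector solution}, studied by Ebrahimi and Fragouli~\cite{EF}, packets are vectors in $\F_q^t$ and coefficients are $t\times t$ matrices.

The cost of the arithmetic at the nodes grows with the \emph{field size}, so one asks how much smaller the alphabet of a vector solution can be. Sun \emph{et al.}~\cite{Sun} found multicast networks in which it is strictly smaller. Etzion and Wachter-Zeh~\cite{EW16,EW18} then proved that the \emph{gap} between the two alphabet sizes can be very large. For every prime power $q$ they gave networks with $h$ messages, solvable in dimension $t$ over $\F_q$, whose gap is
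\begin{equation}\label{eq:EW}
\begin{aligned}
&q^{(h-2)t^2/h+o(t)} &&\text{for even } h\geq 4,\\
&q^{(h-3)t^2/(h-1)+o(t)} &&\text{for odd } h\geq 5.
\end{aligned}
\end{equation}
Their networks generalize the combination network~\cite{RA}, and each receiver is attached to two middle nodes. The proof uses maximum rank distance (MRD) codes for the vector solution, an estimate of Gaussian coefficients for the scalar solution, and a modified network for odd $h$.

Etzion and Zhang~\cite{EZ} described the solutions of generalized combination networks as covering Grassmannian codes. Cai \emph{et al.}~\cite{Cai} obtained a gap already for two messages, using colorings of $q$-Kneser graphs. Closest to this paper is the work of Liu \emph{et al.}~\cite{Liu}. For receivers attached to $\alpha$ middle nodes, they find vector solutions by the Lov\'asz Local Lemma and an enumeration of matrices by rank. Specialized to the networks used below, their bounds give a gap exponent in which the coefficient of $t^2$ is $\frac{\alpha-2}{\alpha-1}\cdot\frac{h-2}{h-1}$. Thus the benefit of a large $\alpha$, and the fact that~\eqref{eq:EW} can be exceeded, are implicit in~\cite{Liu}.

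Our contribution is the observation that, once $\alpha$ is allowed to grow with $q$ and $t$, no code has to be found at all. Take a middle node for each of the $q^{ht^2}$ matrices of size $t\times ht$, and let every receiver need two messages' worth of information from its $\alpha=q^{2t^2}$ middle nodes. In the vector solution it gets that much, because so many distinct matrices cannot have all their rows in a space of dimension less than $2t$. In a scalar solution over $\F_s$ there are only $s^h$ coding vectors, and none may be used $\alpha$ times. Hence $\alpha s^h>q^{ht^2}$, that is,
\[
s>q^{(h-2)t^2/h}.
\]
With slightly more careful counts we determine the smallest scalar field exactly, which yields~\eqref{eq:EW} and more. The theorem of~\cite{EW16} asserts the existence of networks with a given gap, and our networks belong to the family of~\cite{EW18} but are not those used in~\cite{EW16}. None of our proofs relies on a cited result.

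Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the whole proof. Its networks have very many receivers, and Section~\ref{sec:small}, which is not needed for~\eqref{eq:EW}, shows that this can be avoided. Section~\ref{sec:conclusion} closes with remarks and questions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Finite Fields and Subspaces}
We write $\F_q$ for the field with $q$ elements and $\langle\A\rangle$ for the row space of a matrix $\A$. For a fixed $h\geq 3$, the number of one-dimensional subspaces of $\F_s^h$ is
\[
\pi(s)\triangleq\frac{s^h-1}{s-1}=1+s+\dots+s^{h-1}<2s^{h-1}.
\]
The function $\pi$ is strictly increasing.

\subsection{Solutions and the Gap}
A \emph{multicast network} is a finite directed acyclic multigraph with one source, which holds $h$ messages, and with receivers that each demand all of them. In a linear network code of dimension $t$ over $\F_q$, the messages lie in $\F_q^t$ and form a column vector $\x\in\F_q^{ht}$. Each link carries a vector in $\F_q^t$ that is a linear function of the inputs of its starting node. This vector equals $\A\x$ for some $\A\in\F_q^{t\times ht}$. The code is a \emph{solution} if every receiver can recover $\x$, i.e., if the rows of the matrices on its incoming links span $\F_q^{ht}$. A \emph{scalar linear solution} is a solution with $t=1$.

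Let $q_s$ be the smallest size of a field over which the network has a scalar linear solution. Let $q_v$ be the smallest alphabet size $q^t$ of a solution of any dimension. The \emph{gap} of the network is $q_s-q_v$.

\section{A Combination Network with Direct Links}\label{sec:main}
\subsection{Considered Network}
Let $h\geq 3$ and let $\cS$ be a family of subsets of $\{1,\dots,r\}$. The source has one link to each of $r$ middle nodes. For each $S\in\cS$ there is a receiver, which has one link from every middle node in $S$ and $h-2$ direct links from the source (Fig.~\ref{fig:net}). If $\cS$ consists of all subsets of size $\alpha$, where $2\leq\alpha\leq r$, we call the network $\cN(h,r,\alpha)$. In~\cite{EW18} it is denoted by $(h-2,1)$-$\cN_{h,r,\alpha+h-2}$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw=gray,very thick,minimum size=1.2em,inner sep=0}]
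\node[v,label=right:{$\x_1,\dots,\x_h$}] (s) at (0,2.6) {};
\node[v] (m1) at (-1.8,1.3) {};
\node[v] (m2) at (-0.9,1.3) {};
\node[v] (m3) at (0,1.3) {};
\node at (0.9,1.3) {$\dots$};
\node[v,label=right:{$r$ nodes}] (m4) at (1.8,1.3) {};
\node[v] (R) at (-0.9,0) {};
\foreach \i in {1,2,3,4} \draw[->,thick] (s) -- (m\i);
\foreach \i in {1,2,3} \draw[->,thick] (m\i) -- (R);
\draw[->,thick] (s) .. controls (-3,2.6) and (-3,0) .. (R);
\draw[->,thick] (s) .. controls (-3.4,2.9) and (-3.4,-0.3) .. (R);
\node at (0.4,0.45) {$\alpha$ links};
\node at (-3.3,2.2) {$h-2$ links};
\end{tikzpicture}
\caption{The $\cN(h,r,\alpha)$-network. One of the $\binom{r}{\alpha}$ receivers is shown.}
\label{fig:net}
\end{figure}

The following criterion is standard; see~\cite{EW18,EZ}.

\begin{lemma}\label{lem:crit}
There is a solution of dimension $t$ over $\F_q$ if and only if there are $\A_1,\dots,\A_r\in\F_q^{t\times ht}$ such that
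\[
\dim\sum_{i\in S}\langle\A_i\rangle\geq 2t\qquad\text{for all } S\in\cS.
\]
\end{lemma}
\begin{IEEEproof}
Let the $i$-th middle node receive $\A_i\x$. The rows on its outgoing links lie in $\langle\A_i\rangle$, and the direct links give a receiver only $(h-2)t$ further rows. So the condition is necessary. If it holds, let the middle nodes forward their packets, and choose the $(h-2)t$ rows on the direct links of each receiver so that they complete its span to $\F_q^{ht}$.
\end{IEEEproof}

\subsection{Scalar Linear Solution}
The case $h=\alpha=3$ of the next count appears in~\cite{EW16,EZ}.

\begin{lemma}\label{lem:scalar}
The $\cN(h,r,\alpha)$-network has a scalar linear solution over $\F_s$ if and only if $r\leq(\alpha-1)\pi(s)$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:crit}, a solution amounts to a list of $r$ vectors in $\F_s^h$ with at most $\alpha-1$ entries in each one-dimensional subspace. These $\pi(s)$ subspaces cover $\F_s^h$, so $r\leq(\alpha-1)\pi(s)$. Conversely, pick a nonzero vector in each of them and use it at most $\alpha-1$ times.
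\end{IEEEproof}

\subsection{Vector Linear Solution}
\begin{construction}\label{con:distinct}
For $r\leq q^{ht^2}$, let $\A_1,\dots,\A_r$ be any $r$ distinct matrices in $\F_q^{t\times ht}$.
\end{construction}

\begin{theorem}\label{thm:vector}
If $q^{t(2t-1)}<\alpha\leq r\leq q^{ht^2}$, then Construction~\ref{con:distinct} solves the $\cN(h,r,\alpha)$-network in dimension $t$ over $\F_q$.
\end{theorem}
\begin{IEEEproof}
A subspace of dimension less than $2t$ has at most $q^{2t-1}$ vectors, so at most $q^{t(2t-1)}<\alpha$ matrices have all their $t$ rows in it. Hence the rows of any $\alpha$ distinct matrices span at least $2t$ dimensions, as Lemma~\ref{lem:crit} requires.
\end{IEEEproof}

\subsection{Comparison of the Solutions}
\begin{theorem}\label{thm:main}
Let $h\geq3$ and $t\geq1$, and let $q$ and $Q$ be prime powers with $\pi(Q)\leq q^{(h-2)t^2+t}$. Then there is a multicast network with $h$ messages that has a vector solution of dimension $t$ over $\F_q$, and has a scalar linear solution over $\F_s$ if and only if $s\geq Q$.
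\end{theorem}
\begin{IEEEproof}
Take $\cN(h,r,\alpha)$ with
\[
\alpha=q^{t(2t-1)}+1,\qquad r=(\alpha-1)\pi(Q).
\]
Then $\alpha\leq r\leq q^{ht^2}$, so Theorem~\ref{thm:vector} gives the vector solution. By Lemma~\ref{lem:scalar}, a scalar linear solution over $\F_s$ exists if and only if $\pi(Q)\leq\pi(s)$, i.e., $Q\leq s$.
\end{IEEEproof}

\begin{corollary}\label{cor:gap}
Let $q$ be a prime power, $h\geq 3$, and let $e$ be a real number with
\[
t+1\leq e\leq\frac{(h-2)t^2+t-1}{h-1}.
\]
Then some multicast network with $h$ messages has a vector solution of dimension $t$ over $\F_q$ and a gap between $q^{e-2}$ and~$q^e$.
\end{corollary}
\begin{IEEEproof}
Put $Q=q^{\lfloor e\rfloor}$. Then $\pi(Q)<2Q^{h-1}\leq q^{(h-2)t^2+t}$, so Theorem~\ref{thm:main} gives a network with $q_s=Q$ and $q_v\leq q^t\leq Q/q$. Its gap lies between $Q/q$ and $Q$.
\end{IEEEproof}

For even $h\geq4$ take $e=(h-2)t^2/h$, and for odd $h\geq5$ take $e=(h-3)t^2/(h-1)$. Both values lie between $t^2/2$ and $(h-2)t^2/(h-1)$, so Corollary~\ref{cor:gap} applies for all $t\geq3$. This proves~\eqref{eq:EW}, with $O(1)$ in place of $o(t)$. The largest admissible $e$ gives the gap
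\begin{equation}\label{eq:best}
q^{((h-2)t^2+t)/(h-1)+O(1)}\qquad\text{for every } h\geq3.
\end{equation}

As noted in~\cite{EW16}, a vector solution is also a non-linear scalar solution over an alphabet of size $q^t$. Since we used only the bound $q_v\leq q^t$, the same gaps separate linear from non-linear scalar network coding.

\section{Networks with Fewer Receivers}\label{sec:small}
The number of receivers in Theorem~\ref{thm:main} is doubly exponential in $t^2$, whereas the networks of~\cite{EW16} have $q^{O(h^2t^2)}$ receivers, each with $O(h)$ incoming links. A gap at least as large as~\eqref{eq:EW} also holds under these two restrictions. As in the Kneser networks of~\cite{Cai}, we let the intended vector solution decide which receivers are present, and we read a scalar solution as a coloring of the middle nodes~\cite{LL}.

\begin{construction}\label{con:small}
Let $k\geq2$. Take one middle node for each matrix in $\F_q^{t\times ht}$. Let $\cS$ consist of the sets of at most $k$ matrices whose rows span at least $2t$ dimensions.
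\end{construction}

This network has at most $q^{kht^2}$ receivers, each with at most $k+h-2$ incoming links. By Lemma~\ref{lem:crit}, it has a vector solution of dimension $t$ over $\F_q$.

\begin{theorem}\label{thm:small}
Let $d=\lfloor(2t-1)/k\rfloor$. If the network of Construction~\ref{con:small} has a scalar linear solution over $\F_s$, then
\[
\pi(s)\geq q^{(h-2)t^2+t-(h+1)td}.
\]
\end{theorem}
\begin{IEEEproof}
Color each middle node by a one-dimensional subspace of $\F_s^h$ that contains its scalar coding vector, and let $\cC$ be a color class. By Lemma~\ref{lem:crit}, no member of $\cS$ is contained in $\cC$. So any $k$ or fewer matrices of $\cC$ span at most $2t-1$ dimensions.

Start with $\cW=\{\mathbf{0}\}$. As long as some $\A\in\cC$ satisfies $\dim(\cW+\langle\A\rangle)>\dim\cW+d$, replace $\cW$ by $\cW+\langle\A\rangle$. After $k$ steps we would have $\dim\cW\geq k(d+1)\geq2t$, which is impossible. So the process stops earlier, with $\dim\cW\leq2t-1$, and every $\A\in\cC$ then has rank at most $d$ modulo $\cW$. Thus $\A=\mathbf{B}+\mathbf{U}\mathbf{V}$, where the rows of $\mathbf{B}$ lie in $\cW$, $\mathbf{U}\in\F_q^{t\times d}$, and $\mathbf{V}\in\F_q^{d\times ht}$. It follows that
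\[
|\cC|\leq q^{t(2t-1)+(h+1)td}.
\]
The claim follows because at most $\pi(s)$ classes cover all $q^{ht^2}$ matrices.
\end{IEEEproof}

For $h\geq4$ choose $k=5h$. Then
\[
(h+1)td\leq\frac{2(h+1)t^2}{5h}\leq\frac{(h-2)t^2}{h},
\]
so $2s^{h-1}>q^{(h-1)(h-2)t^2/h+t}$, and therefore $s>q^{(h-2)t^2/h}$. This holds for even and odd $h$, in a network with at most $q^{5h^2t^2}$ receivers, each with fewer than $6h$ incoming links.

\section{Concluding Remarks and Future Work}\label{sec:conclusion}
The gap in~\eqref{eq:EW} comes down to a comparison of two numbers: a link can carry $q^{ht^2}$ different linear functions in a vector solution, but only $s^h$ in a scalar one.

The transformations of~\cite{EW16} that remove parallel links and make the min-cut equal to $h$ apply here as well. One subdivides every link, and joins each old receiver to a new one by $h$ disjoint paths. Neither step changes the alphabets over which the network is solvable.

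For the networks $\cN(h,r,\alpha)$, the exponent in~\eqref{eq:best} is best possible up to the $O(1)$ term. Indeed, by~\cite[Corollary~1]{Liu}, a solution of dimension $t$ over $\F_q$ forces $r\leq c(\alpha-1)q^{(h-2)t^2+t}$ for an absolute constant $c$. Lemma~\ref{lem:scalar} then gives a scalar linear solution whenever $s^{h-1}\geq cq^{(h-2)t^2+t}$.

The argument leaves the following questions unanswered.
\begin{itemize}
\item Can the coefficient of $t^2$ in~\eqref{eq:best} be increased by using other multicast networks with $h$ messages?
\item Can the exponent in~\eqref{eq:best} be attained when the in-degree of the receivers is bounded in terms of $h$ alone? Theorem~\ref{thm:small} attains it with $k=2t$.
\end{itemize}

\end{document}
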